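\documentclass{article}

\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb F_2}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}

\title{Antipodal paths: a short proof by commuting matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Norine's antipodal-coloring theorem says that if the edges of a
hypercube are colored red and blue, with antipodal edges colored
differently, then some monochromatic path has antipodal ends.
We derive it from a few matrix identities modulo two, with no
geometry and no appeal to a topological theorem.
\end{abstract}

\section{Introduction}

Let $Q_n$ be the graph on $\{0,1\}^n$ whose edges join the strings
at Hamming distance one. The antipode $\bar x$ of a vertex $x$ is
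obtained by changing all of its bits. We call a red--blue coloring
of the edges antipodal if $xy$ and $\bar x\bar y$ never receive the
same color.

The following theorem was conjectured by Norine~\cite{Norine} in
2008 and first proved by Wu and Yang~\cite{WY}.

\begin{theorem}[Norine's antipodal-coloring theorem]
\label{thm:main}
For $n\ge2$, every antipodal coloring of $Q_n$ has a red path from
some vertex $y$ to its antipode $\bar y$.
\end{theorem}

As in~\cite{WY}, the path may have any length; it is not claimed to
be a geodesic.

Before the general case was settled, the conclusion was known for
special colorings and small cubes. Feder and Subi~\cite{FS} treated
colorings without an alternating square. West and Wise~\cite{WW}
covered $n\le6$, and SAT computations by Frankston and
Scheinerman~\cite{FrS} and by Kirchweger, Peitl, Subercaseaux, and
Szeider~\cite{KPSS} reached $n=7$ and $n=8$.

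A related problem, raised by Leader and Long~\cite{LL}, is to find
an antipodal geodesic with few color changes in an arbitrary
coloring. Linear bounds were given in~\cite{Dvorak,KPSS}, and
Hollom~\cite{Hollom} showed that $O(\sqrt n)$ changes suffice.

Topology was applied to the conjecture by
D\v{z}avoronok~\cite{Dzavoronok}, who confirmed it for certain
classes of colorings. Wu and Yang~\cite{WY} label a vertex $x$ by
the vector $e_a-e_b$, where $a$ and $b$ index the red components of
$x$ and $\bar x$. After enlarging the cube, they use a rank bound
for these vectors to build a chain map into polyhedral chains on a
sphere, contrary to an algebraic Borsuk--Ulam lemma.
Djaljapayan~\cite{Dj} shortened this argument by counting
intersections of convex hulls with a generic flag of subspaces.
In both proofs, most of the work goes into the convex geometry of
the labels and its degenerate cases.

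The aim of this note is to remove that geometry altogether. We stay
in the original cube and represent each red component by a diagonal
matrix over $\F$. The new observation is that the coloring
condition makes two families of matrices commute. In a
counterexample, this lets us write down a solution of a certain
linear equation, while a short induction on $n$ shows that the
equation has none.

Several ingredients are borrowed. Comparing the red components of
$x$ and $\bar x$, and working modulo two, come from~\cite{WY}.
The recursion in Proposition~\ref{prop:solution} is the standard
device of homological proofs of the Borsuk--Ulam theorem; see
Walker~\cite{Walker} and~\cite[Section~3]{WY}.
Lemma~\ref{lem:none} does the job of the alternating families of
faces in~\cite{Dj}, by a block decomposition like the one used by
Huang~\cite{Huang}. The relations in Lemma~\ref{lem:commute} have
the form of the order conditions of noncommutative geometry;
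see~\cite{Connes} and~\cite[Remark~2]{DDM}.
No result from these papers is assumed.

Section~\ref{sec:matrices} sets up the matrices and the equation,
and proves the commutation relations. Section~\ref{sec:contra}
uses them to solve the equation and then shows that this is
impossible.

\section{Component matrices of an assumed counterexample}
\label{sec:matrices}

Suppose that an antipodal coloring of $Q_n$ has no red path with
antipodal ends. Partition $\{0,1\}^n$ into its red components
$C_1,\ldots,C_r$, where a vertex on no red edge forms a component
by itself.

All matrices have entries in $\F$, with rows and columns indexed by
the vertices of the cube. For a matrix $X$, define $X^*$ by
\[
 X^*(x,y)=X(\bar y,\bar x).
\]
Like transposition, this operation is linear and satisfies $I^*=I$,
$X^{**}=X$, and $(XY)^*=Y^*X^*$.

Let $P_a$ be the diagonal matrix with $P_a(x,x)=1$ exactly when
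$x\in C_a$. Then $P_a^*$ is diagonal, with $P_a^*(x,x)=1$ exactly
when $\bar x\in C_a$. The components partition the vertices, and by
assumption none contains an antipodal pair, so
\begin{equation}\label{eq:partition}
 \sum_aP_a=\sum_aP_a^*=I,
 \qquad P_aP_a^*=0\quad(1\le a\le r).
\end{equation}

\subsection{The equation that gives the contradiction}

This subsection does not involve the coloring and applies to every
$n\ge0$. Let $\cA_n$ be the set of matrices $X$ such that $X(x,y)=0$
unless $x\le y$ in every coordinate. It contains all diagonal
matrices and is closed under sums, products, and $*$.

Define $U\in\cA_n$ by putting $U(x,y)=1$ exactly when $y$ arises
from $x$ by changing a single $0$ to $1$. Then $U^*=U$. Also
$U^2=0$, because two such changes can be made in exactly two
orders. Put
\[
 \delta X=UX+XU.
\]
The linear map $\delta$ sends $\cA_n$ into itself, and $\delta I=0$.
Expanding modulo two gives
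\begin{equation}\label{eq:rules}
 \delta(XY)=(\delta X)Y+X(\delta Y),\qquad
 \delta(\delta X)=0,\qquad
 (\delta X)^*=\delta(X^*).
\end{equation}
By the last rule, the notation $\delta X^*$ is unambiguous.
(In topological terms, $\cA_n$ is the cochain algebra of the solid
cube and $\delta$ is its coboundary. We will not use this.)

The proof concerns the single equation
\begin{equation}\label{eq:goal}
 Y+Y^*+\delta Y=I,\qquad Y\in\cA_n.
\end{equation}
We will show that the counterexample provides a solution, and that
no solution exists.

\subsection{What the coloring implies about products}

The next lemma is the only place where we use that the coloring is
antipodal.

\begin{lemma}\label{lem:commute}
For all $a$ and $b$, each of $P_a,\delta P_a$ commutes with each of
$P_b^*,\delta P_b^*$.
\end{lemma}

\begin{proof}
The diagonal matrices $P_a$ and $P_b^*$ commute. Next, the entry
\[
 (\delta P_a)(x,y)=U(x,y)\bigl(P_a(x,x)+P_a(y,y)\bigr)
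\]
can be nonzero only if $xy$ is an edge with exactly one end in
$C_a$. Such an edge is blue. Hence $\bar x\bar y$ is red, so
$\bar x$ and $\bar y$ lie in the same red component, and
$P_b^*(x,x)=P_b^*(y,y)$. Therefore
\[
 (\delta P_a)P_b^*=P_b^*(\delta P_a)
 \qquad\text{for all }a,b.
\]
Applying $*$ to this identity shows that $P_b$ commutes with
$\delta P_a^*$. Applying $\delta$ to it instead, and using
\eqref{eq:rules}, shows that $\delta P_a$ commutes with
$\delta P_b^*$.
\end{proof}

Let $\cS\subseteq\cA_n$ be the linear span of all matrices $MN$,
where $M$ is a product of factors from
$\{P_a,\delta P_a:1\le a\le r\}$ and $N$ is a product of factors
from $\{P_b^*,\delta P_b^*:1\le b\le r\}$. Empty products are
allowed, so $I\in\cS$. The space $\cS$ is closed under each map
$X\mapsto P_aXP_b^*$ by definition, and under $\delta$ by the first
two rules in \eqref{eq:rules}.

\begin{lemma}\label{lem:split}
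If $X\in\cS$ and $X^*=X$, then $Y=\sum_{a<b}P_aXP_b^*$ satisfies
$Y+Y^*=X$.
\end{lemma}

\begin{proof}
For $M$ and $N$ as above, Lemma~\ref{lem:commute} and
\eqref{eq:partition} give
\[
 P_aMNP_a^*=NP_aP_a^*M=0.
\]
Thus $P_aXP_a^*=0$ for every $a$. Since
$(P_aXP_b^*)^*=P_bXP_a^*$, it follows that
\[
 Y+Y^*=\sum_{a\ne b}P_aXP_b^*=\sum_{a,b}P_aXP_b^*=X.
 \qedhere
\]
\end{proof}

\section{Reaching the contradiction}
\label{sec:contra}

We first solve the equation by applying Lemma~\ref{lem:split}
repeatedly.

\begin{proposition}\label{prop:solution}
Under the assumption of Section~\ref{sec:matrices},
equation~\eqref{eq:goal} has a solution.
\end{proposition}

\begin{proof}
Define matrices in $\cS$ by
\[
 X_0=I,\qquad
 Y_k=\sum_{a<b}P_aX_kP_b^*,\qquad
 X_{k+1}=\delta Y_k\qquad(k\ge0).
\]
Every $X_k$ satisfies $\delta X_k=0$, since $\delta I=0$ and
$\delta^2=0$. If $X_k^*=X_k$, then Lemma~\ref{lem:split} gives
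$Y_k+Y_k^*=X_k$, and so
\[
 X_{k+1}+X_{k+1}^*=\delta(Y_k+Y_k^*)=\delta X_k=0.
\]
As $X_0^*=X_0$, induction yields $X_k^*=X_k$ and $Y_k+Y_k^*=X_k$
for all $k$.

Each $X_k$ is a sum of products consisting of diagonal matrices and
exactly $k$ factors $U$. Hence $X_k(x,y)=0$ unless $y$ has exactly
$k$ more ones than $x$. In particular, $X_{n+1}=0$. For
$Y=Y_0+\cdots+Y_n\in\cA_n$ we obtain
\[
 Y+Y^*+\delta Y=\sum_{k=0}^n(X_k+X_{k+1})=X_0+X_{n+1}=I.
 \qedhere
\]
\end{proof}

The last step is a fact about the uncolored cube.

\begin{lemma}\label{lem:none}
For every $n\ge0$, equation~\eqref{eq:goal} has no solution.
\end{lemma}

\begin{proof}
For $n=0$ the matrices are $1\times1$, with $Y^*=Y$ and $U=0$, so
the equation reads $0=1$.

Let $n\ge1$, and suppose that $Y\in\cA_n$ is a solution. Split the
rows and columns according to whether the first bit is $0$ or $1$.
Inside a block, $U$, $I$, $*$, and $\delta$ refer to dimension
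$n-1$. For some $A,B,C\in\cA_{n-1}$ we have
\[
 Y=\begin{pmatrix}A&B\\0&C\end{pmatrix},\qquad
 Y^*=\begin{pmatrix}C^*&B^*\\0&A^*\end{pmatrix},
\]
and
\[
 \delta Y
 =\begin{pmatrix}U&I\\0&U\end{pmatrix}Y
  +Y\begin{pmatrix}U&I\\0&U\end{pmatrix}
 =\begin{pmatrix}\delta A&\delta B+A+C\\0&\delta C\end{pmatrix}.
\]
The two upper blocks of \eqref{eq:goal} are therefore
\[
 A+C^*+\delta A=I,\qquad B+B^*+\delta B+A+C=0.
\]
Apply $*$ to the second equation and add it to the first.
The terms $C^*$ cancel, leaving
\[
 (A+B^*)+(A+B^*)^*+\delta(A+B^*)=I.
\]
So $A+B^*\in\cA_{n-1}$ is a solution in dimension $n-1$, which is
impossible by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:solution}, a counterexample would give a
solution of \eqref{eq:goal}. By Lemma~\ref{lem:none}, there is none.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Connes}
A.~Connes, Noncommutative geometry and reality,
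\emph{J. Math. Phys.} 36 (1995), 6194--6231.

\bibitem{DDM}
L.~Dabrowski, F.~D'Andrea, and A.~M.~Magee,
Twisted reality and the second-order condition, arXiv:1912.13364.

\bibitem{Dj}
V.~Djaljapayan, Antipodal paths: a short proof by counting
intersections, arXiv:2611.16243.

\bibitem{Dvorak}
V.~Dvo\v{r}\'ak, A note on Norine's antipodal-colouring conjecture,
\emph{Electron. J. Combin.} 27(2) (2020), P2.26.

\bibitem{Dzavoronok}
A.~D\v{z}avoronok, Monochromatic paths and a topological approach to
Norine's conjecture, arXiv:2606.04181.

\bibitem{FS}
T.~Feder and C.~Subi, On hypercube labellings and antipodal
monochromatic paths, \emph{Discrete Appl. Math.} 161 (2013),
1421--1426.

\bibitem{FrS}
K.~Frankston and D.~Scheinerman, Proving Norine's conjecture holds
for $n=7$ via SAT solvers, arXiv:2408.02474.

\bibitem{Hollom}
L.~Hollom, Hypercube geodesics with few colour changes,
arXiv:2605.20184.

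\bibitem{Huang}
H.~Huang, Induced subgraphs of hypercubes and a proof of the
Sensitivity Conjecture, \emph{Ann. of Math.} 190 (2019), 949--955.

\bibitem{KPSS}
M.~Kirchweger, T.~Peitl, B.~Subercaseaux, and S.~Szeider,
From the finite to the infinite: sharper asymptotic bounds on
Norin's conjecture via SAT, arXiv:2511.08386.

\bibitem{LL}
I.~Leader and E.~Long, Long geodesics in subgraphs of the cube,
\emph{Discrete Math.} 326 (2014), 29--33.

\bibitem{Norine}
S.~Norine, Edge-antipodal colorings of cubes,
\emph{Open Problem Garden}, 2008.

\bibitem{Walker}
J.~W.~Walker, A homology version of the Borsuk--Ulam theorem,
\emph{Amer. Math. Monthly} 90 (1983), 466--468.

\bibitem{WW}
D.~B.~West and J.~I.~Wise, Antipodal edge-colorings of hypercubes,
\emph{Discuss. Math. Graph Theory} 39 (2019), 271--284.

\bibitem{WY}
H.~Wu and N.~Yang, A chain-level Borsuk--Ulam obstruction proof of
Norine's antipodal-coloring conjecture, arXiv:2607.19276.

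\end{thebibliography}

\end{document}
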